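\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathcal{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Slashed modules, relative traces, and local Morita equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a bimodule with endopermutation source inducing a stable equivalence of Morita type between two blocks of finite groups. Huang proved that the slashed modules of $M$ induce Morita equivalences between the local blocks. We give a short proof which stays inside the block algebras and treats all non-trivial subgroups of the defect group alike. It rests on a double centraliser property of the Brauer quotients of $\End_k(M)$, obtained from Higman's criterion and the Mackey formula.
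\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s1}

We work over an algebraically closed field $k$ of prime characteristic $p$. Groups are finite, and algebras and modules are finite-dimensional. Let $A$ and $B$ be symmetric algebras, and let $M$ be an $(A,B)$-bimodule, projective on each side, with $k$-dual $M^*$. Then $M$ induces a {\it stable equivalence of Morita type} in the sense of Brou\'e \cite[\S5.A]{Broue94} if there are bimodule isomorphisms $M\otimes_BM^*\cong A\oplus W$ and $M^*\otimes_AM\cong B\oplus W'$ with $W$ and $W'$ projective bimodules.

We view $(kG,kH)$-bimodules as $k(G\times H)$-modules through $(g,h)m=gmh^{-1}$, and write $a\mapsto a^\circ$ for the linear extension of $h\mapsto h^{-1}$ to $kH$. For a common subgroup $Q$ of $G$ and $H$, put $\Delta Q:=\{(u,u)\mid u\in Q\}$. The setting of the main theorem is provided by a result of Puig.

\begin{theorem}[{\cite[7.6]{Puig}, \cite[Theorem 9.11.2]{LinBook}}]\label{puig}
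Let $b$ and $c$ be blocks of $kG$ and $kH$, with chosen defect groups and source idempotents $i$ and $j$. Let $M$ be an indecomposable $(kGb,kHc)$-bimodule with endopermutation source which induces a stable equivalence of Morita type. Then the two defect groups can be identified with a single group $P$ so that $M$ is isomorphic to a direct summand of
\begin{equation}\label{eq:induced}
kGi\otimes_{kP}\Ind_{\Delta P}^{P\times P}(V)\otimes_{kP}jkH\;\cong\;k(G\times H)(i\otimes j^\circ)\otimes_{k\Delta P}V
\end{equation}
for an indecomposable endopermutation $k\Delta P$-module $V$. Whenever this holds, $M$ has vertex $\Delta P$ and source $V$, the idempotents $i$ and $j$ determine the same fusion system $\F$ on $P$, and $V$ is $\F$-stable.
\end{theorem}

The last condition means that, with $V$ viewed as a $kP$-module, $\Res^P_R(V)\oplus{}_\varphi V$ is an endopermutation $kR$-module for each morphism $\varphi:R\to P$ of $\F$.

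In this situation, for $R\le P$ let $e_R$ and $f_R$ be the unique blocks of $kC_G(R)$ and $kC_H(R)$ with $\br_R(i)e_R\ne0$ and $\br_R(j)f_R\neq0$, and put $\eps_R:=e_R\otimes f_R^\circ$. Fix a non-trivial subgroup $Q$ of $P$. Both $N_G(Q,e_Q)$ and $N_H(Q,f_Q)$ induce the group ${\rm Aut}_\F(Q)$ on $Q$. Choose any subgroups
\[
C_G(Q)\le G_Q\le N_G(Q,e_Q),\qquad C_H(Q)\le H_Q\le N_H(Q,f_Q)
\]
with the same image in ${\rm Aut}_\F(Q)$. Then $e_Q$ and $f_Q$ are also blocks of $kG_Q$ and $kH_Q$ (\cite[Theorem 6.2.6]{LinBook}). Put
\[
N_Q:=N_{G\times H}(\Delta Q,\eps_Q),\qquad T_Q:=N_Q\cap(G_Q\times H_Q).
\]

Biland \cite{Biland} carried Dade's slash construction \cite{Dade} over to a class of modules that he called Brauer-friendly. A {\it $(\Delta Q,\eps_Q)$-slashed module} attached to $M$ over $N_Q$ is a Brauer-friendly $kN_Q\eps_Q$-module $M_Q$ together with an isomorphism
\begin{equation}\label{eq:slash}
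\End_k(M_Q)\cong\Br_{\Delta Q}(\End_k(e_QMf_Q))
\end{equation}
of $(C_G(Q)\times C_H(Q))$-interior $N_Q$-algebras. Such modules exist (Proposition \ref{exists}), and we let $M_Q$ be any one of them. Our aim is a simpler proof of the following theorem.

\begin{theorem}[Huang {\cite[Theorem 1.2]{Huang}}]\label{main}
In this situation:
\begin{enumerate}[\rm (a)]
\item The bimodule $\Res^{N_Q}_{C_G(Q)\times C_H(Q)}(M_Q)$ has endopermutation source and induces a Morita equivalence between $kC_G(Q)e_Q$ and $kC_H(Q)f_Q$.
\item The bimodule $\Ind_{T_Q}^{G_Q\times H_Q}\Res^{N_Q}_{T_Q}(M_Q)$ has endopermutation source and induces a Morita equivalence between $kG_Qe_Q$ and $kH_Qf_Q$.
\end{enumerate}
\end{theorem}

Puig \cite[7.7.4]{Puig} had shown that some bimodule with endopermutation source induces a Morita equivalence between the blocks in (a). When $M$ itself induces a Morita equivalence, the passage to normalisers goes back to Puig and Zhou \cite{PZ}; see \cite{CM} for a graded version. Huang's explicit bimodules have been applied to functorial equivalences in \cite{Huang} and to the Brou\'e invariant in \cite{Huang26}.

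The only earlier proof of Theorem \ref{main} known to us is the one in \cite{Huang}. It conjugates $Q$ to a fully $\F$-centralised subgroup and transfers the problem to almost source algebras. There it strengthens an injectivity theorem of Linckelmann \cite[Theorem 4.2]{Lin15} to an isomorphism, by continuing Linckelmann's argument, which decomposes an almost source algebra as a bimodule over $p$-subgroups and uses the fusion stability of $V$ to compare the pieces. It also needs the uniqueness of slashed modules and their behaviour under duality and conjugation. We replace all of these steps by the following statement, whose proof involves neither sources nor fusion systems nor source idempotents. In it, $C_G(Q)$ and $C_H(Q)$ stand for the subgroups $C_G(Q)\times1$ and $1\times C_H(Q)$ of $G\times H$.

\begin{theorem}\label{double}
Let $b$ and $c$ be blocks of $kG$ and $kH$, and let $P$ be a common $p$-subgroup of $G$ and $H$. Let $M$ be a relatively $\Delta P$-projective $(kGb,kHc)$-bimodule inducing a stable equivalence of Morita type. Let $1\neq Q\le P$ and put $\bar E:=\Br_{\Delta Q}(\End_k(M))$. Then
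\[
\Tr_1^{C_H(Q)}(\bar E)=\bar E^{\,C_H(Q)}=kC_G(Q)\cdot1_{\bar E},
\]
and the same holds with $G$ and $H$ interchanged.
\end{theorem}

After cutting by $\eps_Q$, the first equality says that $M_Q$ is projective over $kC_H(Q)$. The second says that all its $kC_H(Q)$-endomorphisms come from $kC_G(Q)$. No counterpart of Linckelmann's injectivity theorem is needed, because for a non-zero bimodule between blocks injectivity is then automatic (Lemma \ref{morita}).

The tools are not new. The formula \eqref{eq:trace} for the Brauer image of a trace is classical (\cite{BP}, \cite[\S11]{Thevenaz}). It was used to lift endomorphisms by Brou\'e \cite{Broue85} for $p$-permutation modules and by Biland \cite[proof of Lemma 5]{BilandFusion} for slashed modules; here we apply it to the group $Q\times H$. The idea of comparing the Brauer quotients of $\End_{(kH)^{\op}}(M)$ and $\End_k(M)$ is due to Puig \cite[\S7]{Puig} and also underlies \cite{Lin15} and \cite{Huang}; see \cite{Huang25} for recent work on stable equivalences with diagonal vertices. The step from (a) to (b) is an instance of a theorem of Marcus \cite{Marcus}, whose short argument we include.

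Apart from textbook material, we quote only Theorem \ref{puig} and Biland's existence results (Lemma \ref{biland}). These supply the objects appearing in the statement of Theorem \ref{main}. No result of \cite{Huang} or \cite{Lin15} is used, nor is \cite[7.7.4]{Puig}. Section \ref{s2} contains the background, and the two theorems are proved in \S\ref{s3} and \S\ref{s4}.

\section{Preliminaries}\label{s2}

\subsection{The Brauer construction}

Let $\Gamma$ be a group, $X$ a $k\Gamma$-module and $E:=\End_k(X)$, on which $\Gamma$ acts by conjugation. For a $p$-subgroup $D$ of $\Gamma$, the Brauer homomorphism is the projection
\[
\br_D:E^D\longrightarrow\Br_D(E):=E^D\Big/\sum_{R<D}\Tr_R^D(E^R).
\]
Its target is a $C_\Gamma(D)$-interior $N_\Gamma(D)$-algebra. We also write $\br_D$ for the Brauer homomorphism $(k\Gamma)^D\to kC_\Gamma(D)$. Then $\br_D(ax)=\br_D(a)\cdot\br_D(x)$ for $a\in(k\Gamma)^D$ and $x\in E^D$. If $a$ is an idempotent, then $\End_k(aX)=aEa$ is a direct summand of the $kD$-module $E$, and so
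\begin{equation}\label{eq:corner}
\Br_D(\End_k(aX))=\br_D(a)\cdot\Br_D(E)\cdot\br_D(a).
\end{equation}

Let $D$ and $Y$ be contained in a subgroup $L$ of $\Gamma$. For $x\in E^Y$, the Mackey formula reads $\Tr_Y^L(x)=\sum_{t\in[D\backslash L/Y]}\Tr_{D\cap{}^tY}^D({}^tx)$, and $\br_D$ annihilates the terms with $D\not\le{}^tY$. Hence
\begin{align}
\br_D(\Tr_Y^L(E^Y))&=0\quad\text{unless $Y$ contains an $L$-conjugate of $D$,}\label{eq:vanish}\\
\br_D(\Tr_D^L(x))&=\Tr_D^{N_L(D)}(\br_D(x))\quad\text{for }x\in E^D.\label{eq:trace}
\end{align}
Higman's criterion states that $X$ is relatively $Y$-projective if and only if $1_E\in\Tr_Y^\Gamma(E^Y)$.

\subsection{Bimodules over symmetric algebras}

Let $A$ and $B$ be symmetric algebras and $X$ an $(A,B)$-bimodule which is projective on each side. Then $X^*$ is projective on each side, and hence so is $X\otimes_BX^*$. Since $X^*\cong{\rm Hom}_{B^{\op}}(X,B)$, there is an isomorphism of $(A,A)$-bimodules
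\begin{equation}\label{eq:end}
\End_{B^{\op}}(X)\cong X\otimes_BX^*.
\end{equation}

\begin{lemma}\label{morita}
Let $A$ and $B$ be block algebras and $X$ a non-zero $(A,B)$-bimodule, projective on each side. If the structure maps $A\to\End_{B^{\op}}(X)$ and $B^{\op}\to\End_A(X)$ are surjective, then $X$ induces a Morita equivalence and is indecomposable.
\end{lemma}

\begin{proof}
Let $I$ be the kernel of the first map. By \eqref{eq:end}, $A/I\cong X\otimes_BX^*$ is projective as a left and as a right $A$-module. So $I=Au=vA$ for idempotents $u$ and $v$. Then $u=vu=v$, and $au=uau=ua$ for all $a\in A$. Thus $u$ is a central idempotent, and $u\ne1$ because $X\ne0$. Hence $u=0$ and $X\otimes_BX^*\cong A$. By symmetry, $X^*\otimes_AX\cong B$. Finally, the bimodule endomorphisms of $X$ form the local ring $Z(A)$.
\end{proof}

\subsection{Brauer-friendly modules and slashed modules}

Let $d$ be a block of $k\Gamma$ and $(D,e)$ a $d$-subpair. An endopermutation $kD$-module $U$ is {\it fusion-stable} with respect to $(D,e)$ if $\Res^D_R(U)\oplus{}_\psi U$ is an endopermutation $kR$-module whenever $(R,e')\le(D,e)$ and $\psi:R\to D$ is conjugation by some $\gamma\in\Gamma$ with ${}^\gamma(R,e')\le(D,e)$. Brauer-friendly modules are defined in \cite[Definition 8]{Biland}. Two immediate consequences of that definition will suffice: their direct summands are again Brauer-friendly, and their indecomposable summands have endopermutation sources.

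\begin{lemma}[Biland]\label{biland}
Let $(D,e)$ be a $d$-subpair of $\Gamma$.
\begin{enumerate}[\rm (i)]
\item {\rm(\cite[\S3]{Biland}; Lemma 8 of the arXiv version.)} Let $\iota\in(k\Gamma d)^D$ be an idempotent such that $\br_D(\iota)e\ne0$ and such that $\br_R(\iota)$ lies in a single block of $kC_\Gamma(R)$ for each $R\le D$. If the endopermutation $kD$-module $U$ is fusion-stable with respect to $(D,e)$, then $k\Gamma\iota\otimes_{kD}U$ is Brauer-friendly.
\item {\rm(\cite[Theorems 18 and 21]{Biland}.)} For every Brauer-friendly $k\Gamma d$-module $X$, there is a Brauer-friendly $kN_\Gamma(D,e)e$-module $X'$ with $\End_k(X')\cong\Br_D(\End_k(eX))$ as $C_\Gamma(D)$-interior $N_\Gamma(D,e)$-algebras.
\end{enumerate}
\end{lemma}

The next proposition serves only to show that $M_Q$ exists.

\begin{proposition}[cf. {\cite[Proposition 2.6]{Huang}}]\label{exists}
The module $M$ of Theorem \ref{puig} is Brauer-friendly, and hence has a slashed module $M_Q$ as in \eqref{eq:slash}.
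\end{proposition}

\begin{proof}
Put $\iota:=i\otimes j^\circ$. For $R\le P$, the idempotent $\br_{\Delta R}(\iota)=\br_R(i)\otimes\br_R(j)^\circ$ is non-zero and lies in the block $\eps_R$. So the subpairs contained in $(\Delta P,\eps_P)$ are the $(\Delta R,\eps_R)$. If $(g,h)$ conjugates $(\Delta R,\eps_R)$ to $(\Delta R',\eps_{R'})$, then $g$ conjugates $(R,e_R)$ to $(R',e_{R'})$ and thus induces a morphism of $\F$. As $V$ is $\F$-stable, it is therefore fusion-stable with respect to $(\Delta P,\eps_P)$. Now apply Lemma \ref{biland} (i) to the module \eqref{eq:induced}, and (ii) to its summand $M$.
\end{proof}

\begin{lemma}\label{sources}
Let $T$ be a subgroup of each of two groups $N$ and $K$. If the indecomposable summands of a $kN$-module $X$ have endopermutation sources, then so do those of $\Ind_T^K\Res^N_T(X)$.
\end{lemma}

\begin{proof}
Conjugates, restrictions and summands of endopermutation modules are endopermutation modules. By the Mackey formula, an indecomposable summand $Z$ of $\Ind_T^K\Res_T^N(X)$ is therefore a summand of $\Ind_R^K(U)$ for some $p$-subgroup $R$ and some endopermutation $kR$-module $U$. Let $D$ be a vertex of $Z$. A $kD$-source of $Z$ is a summand of $\Res_D^K\Ind_R^K(U)$ with vertex $D$. By the Mackey formula again, it is a summand of the restriction to $D$ of a conjugate of $U$.
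\end{proof}

\section{Proof of Theorem \ref{double}}\label{s3}

Put $E:=\End_k(M)$, $L:=Q\times H$ and $\br:=\br_{\Delta Q}$. Since $N_L(\Delta Q)$ is the direct product of $\Delta Q$ and $1\times C_H(Q)$, formula \eqref{eq:trace} gives
\begin{equation}\label{eq:ideal}
\br\big(\Tr_{\Delta Q}^L(E^{\Delta Q})\big)=\Tr_1^{C_H(Q)}(\bar E).
\end{equation}
By Higman's criterion and the Mackey formula,
\[
1_E\in\Tr_{\Delta P}^{G\times H}(E^{\Delta P})\subseteq\sum_Y\Tr_Y^L(E^Y),
\]
where $Y$ runs over the intersections of $L$ with the $(G\times H)$-conjugates of $\Delta P$. Each $Y$ meets $1\times H$ trivially, so $|Y|\le|Q|$. By \eqref{eq:vanish}, $\br$ annihilates $\Tr_Y^L(E^Y)$ unless $Y$ is $L$-conjugate to $\Delta Q$, in which case $\Tr_Y^L(E^Y)=\Tr_{\Delta Q}^L(E^{\Delta Q})$. So the ideal \eqref{eq:ideal} of $\bar E^{\,C_H(Q)}$ contains $1_{\bar E}$. This ideal is contained in $\br(E^L)$, which is contained in $\bar E^{\,C_H(Q)}$. Therefore
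\begin{equation}\label{eq:onto}
\Tr_1^{C_H(Q)}(\bar E)=\br(E^L)=\bar E^{\,C_H(Q)}.
\end{equation}

Next we compute $E^L$ from the stable equivalence. By \eqref{eq:end}, we have $E^{1\times H}\cong M\otimes_{kHc}M^*$ as $(kG,kG)$-bimodules. Hence
\[
E^{1\times H}=kGz\oplus W,
\]
where $W$ is a projective bimodule and $kGz$ is a copy of the bimodule $kGb$ in which $z$ corresponds to $b$. For $u\in Q$, the element $(u,u)$ acts on $E^{1\times H}$ as $(u,1)$ does, that is, as conjugation by $u$ in this bimodule. For this action $W$ is a free $kQ$-module. Taking fixed points, we obtain
\[
E^L=(E^{1\times H})^{\Delta Q}=(kG)^Qz\oplus\Tr_1^{\Delta Q}(W).
\]
As $Q\ne1$, the last summand is annihilated by $\br$. With $\bar z:=\br(z)$, equation \eqref{eq:onto} becomes
\begin{equation}\label{eq:cyclic}
\bar E^{\,C_H(Q)}=kC_G(Q)\cdot\bar z.
\end{equation}
The left side is a finite-dimensional algebra containing $kC_G(Q)\cdot1_{\bar E}$. By \eqref{eq:cyclic}, $\bar z$ has a left inverse in this algebra, and so is a unit of it. Multiplying \eqref{eq:cyclic} on the right by $\bar z^{-1}$ gives $\bar E^{\,C_H(Q)}=kC_G(Q)\cdot1_{\bar E}$.

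Finally, viewed as a $k(H\times G)$-module, $M$ induces a stable equivalence of Morita type between $kHc^\circ\cong(kHc)^{\op}$ and $kGb^\circ\cong(kGb)^{\op}$. So $G$ and $H$ may be interchanged. \qed

\section{Proof of Theorem \ref{main}}\label{s4}

We return to the situation of Theorem \ref{main}, and put $\Gamma:=G\times H$, $\iota:=i\otimes j^\circ$ and $\bar E:=\Br_{\Delta Q}(\End_k(M))$. By \eqref{eq:slash} and \eqref{eq:corner}, there is an isomorphism of $(C_G(Q)\times C_H(Q))$-interior algebras
\begin{equation}\label{eq:cut}
\End_k(M_Q)\cong\eps_Q\bar E\eps_Q.
\end{equation}

\begin{lemma}\label{nonzero}
The module $M_Q$ is non-zero.
\end{lemma}

\begin{proof}
By Theorem \ref{puig}, there is a split surjection $\pi:k\Gamma\iota\otimes_{k\Delta P}V\to M$. It factors through the multiplication map $k\Gamma\otimes_{k\Delta P}\iota M\to M$, by way of $a\otimes v\mapsto a\otimes\pi(\iota\otimes v)$. So the multiplication map splits too, and $M$ is a summand of $\Ind_{\Delta P}^\Gamma(V')$ for some indecomposable summand $V'$ of the $k\Delta P$-module $\iota M$. As $\Delta P$ is a vertex of $M$, the module $V'$ is a source of $M$, hence an endopermutation module with vertex $\Delta P$.

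Since $\Br_{\Delta P}(\End_k(V'))\neq0$, a $\Delta P$-stable basis of $\End_k(V')$ has a fixed element. That element is also fixed by $\Delta Q$, so $\Br_{\Delta Q}(\End_k(V'))\ne0$. Hence $\Br_{\Delta Q}(\End_k(\iota M))\neq0$, and \eqref{eq:corner} gives $\br_{\Delta Q}(\iota)\cdot1_{\bar E}\ne0$. As $\br_{\Delta Q}(\iota)=\br_{\Delta Q}(\iota)\eps_Q$, it follows that $\eps_Q\cdot1_{\bar E}\ne0$. Now use \eqref{eq:cut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a). The idempotent $\eps_Q$ commutes with $C_G(Q)\times C_H(Q)$. Multiplying the equalities of Theorem \ref{double} by $\eps_Q$ on both sides and using \eqref{eq:cut}, we get
\[
\Tr_1^{C_H(Q)}(\End_k(M_Q))=\End_{kC_H(Q)^{\op}}(M_Q)=kC_G(Q)e_Q\cdot{\rm id}_{M_Q}.
\]
By the first equality and Higman's criterion, $M_Q$ is projective over $kC_H(Q)$. By the second, the structure map $kC_G(Q)e_Q\to\End_{kC_H(Q)^{\op}}(M_Q)$ is surjective. The same holds with $G$ and $H$ interchanged. By Lemmas \ref{nonzero} and \ref{morita}, $M_Q$ is an indecomposable $(kC_G(Q)e_Q,kC_H(Q)f_Q)$-bimodule inducing a Morita equivalence. Since $M_Q$ is Brauer-friendly over $N_Q$, this bimodule has endopermutation source by Lemma \ref{sources}.

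\medskip\noindent
(b). Let $X$ be the induced module in (b), and identify $M_Q$ with $1\otimes M_Q\subseteq X$. The group $T_Q$ consists of the pairs $(g,h)\in G_Q\times H_Q$ for which $g$ and $h$ induce the same automorphism of $Q$. So it projects onto both $G_Q$ and $H_Q$, with kernels $1\times C_H(Q)$ and $C_G(Q)\times1$. Multiplication therefore gives bijections
\[
kG_Q\otimes_{kC_G(Q)}M_Q\xrightarrow{\ \sim\ }X\xleftarrow{\ \sim\ }M_Q\otimes_{kC_H(Q)}kH_Q.
\]
In particular, $X$ is a non-zero $(kG_Qe_Q,kH_Qf_Q)$-bimodule, projective on each side.

Let $\phi$ be an endomorphism of the right $kH_Q$-module $X$. It restricts to a homomorphism of right $kC_H(Q)$-modules
\[
M_Q\longrightarrow X=\bigoplus_{g\in[G_Q/C_G(Q)]}gM_Q.
\]
By (a), the component in $gM_Q$ has the form $m\mapsto ga_gm$ with $a_g\in kC_G(Q)e_Q$. Since $M_Q$ generates $X$ over $kH_Q$, the map $\phi$ is left multiplication by $\sum_gga_g\in kG_Qe_Q$. Thus one structure map of $X$ is surjective, and by symmetry so is the other. By Lemma \ref{morita}, $X$ is indecomposable and induces a Morita equivalence. By Lemma \ref{sources}, it has endopermutation source.
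\end{proof}

\end{document}
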